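\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\bar{\mathcal S}^c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Koszul classes, perverse schobers and GKZ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

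\begin{document}

\begin{abstract}
A quasi-symmetric representation of a torus determines both a perverse schober
and a GKZ hypergeometric system. \v{S}penko and Van den Bergh proved that for
non-resonant parameters the former categorifies the latter. We give a short
proof of their theorem in full generality. The Grothendieck groups of the
schober are spaces of Laurent polynomials, and the kernels of its structure
maps are spanned by Koszul classes. From this the comparison of monodromies
follows by shifting a contour, and the intermediate extension property by
measuring the width of a Newton polytope.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Mirror symmetry predicts that the derived equivalences between toric GIT
quotients lift the monodromy of hypergeometric differential equations. The
language of perverse schobers \cite{KSschobers} allows one to extend this
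prediction across the singular locus of the equations. For quasi-symmetric
representations the extended prediction is a theorem of \v{S}penko and Van den
Bergh \cite{SVdBGKZ}. Our purpose is to prove that theorem by more elementary
means.

\subsection{Two perverse sheaves}
Consider a subtorus $T$ of $\TT=(\CC^*)^d$ and put $H=\TT/T$. We assume
throughout that $W=\CC^d$ is \emph{quasi-symmetric} as a $T$-representation:
the weights lying on any given line through the origin add up to zero. Two
families of perverse sheaves on the dual torus $T^*$ arise from this.

On the algebraic side there is a schober $\cS$ made of window subcategories of
the derived category of $W/\TT$. It originates in \cite{SVdBNCR,HLS,SVdBschober}.
Its Grothendieck groups, specialized at a point $h\in H$, define a perverse
sheaf $S^c(h)$. On the analytic side, the GKZ system with parameter
$\alpha\in Y(H)_\CC$ has a perverse sheaf of solutions $\bar P(\alpha)$. The
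definitions are recalled in \S\ref{sec:gkz} and \S\ref{sec:schober}.

\subsection{Main result}
Let $\bar\tau$ be the translation of $T^*$ specified in \S\ref{sec:qs}.

\begin{theorem}[{\cite[Theorems 1.6, 13.1]{SVdBGKZ}}]\label{thm:main}
For every non-resonant $\alpha\in Y(H)_\CC$ there is an isomorphism
$\bar P(\alpha)\cong\bar\tau^*S^c(e^{-2\pi i\alpha})$.
\end{theorem}

Besides standard facts on $\cD$-modules and perverse sheaves, we quote three
things. Two of them are needed to define $S^c(h)$: the existence of the
schober, and the Kapranov--Schechtman description of perverse sheaves
(Theorem~\ref{thm:KS}). The third is the classical theorem on regularity,
irreducibility and contiguity of GKZ systems (Theorem~\ref{thm:gkz}). All three
are also inputs in \cite{SVdBGKZ}. Everything else is proved below.

\subsection{Discussion}
We keep the plan of \cite{SVdBGKZ}, which is to match line bundles with
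Mellin--Barnes integrals and then to take intermediate extensions. Both halves
of the plan are carried out differently.
\begin{itemize}
\item In \cite{SVdBGKZ} the monodromy is found, following Beukers
\cite{Beukers}, by expanding the integrals in bases of power series solutions.
This requires the equality between the rank of the system and the number of
lattice points in a window. It applies to totally non-resonant parameters, and
the remaining ones are reached by a limit argument. We use no series, no rank
formula and no variation of the parameter.
\item In \cite{SVdBGKZ} subobjects of $S^c(h)$ supported on the discriminant
are excluded by means of a second schober supported on the nullcone, a duality
between the two schobers, and matrices of Poincar\'e series of noncommutative
resolutions. An alternative via characteristic cycles is proposed, but not
completed, in \cite[Remark 13.5]{SVdBGKZ}. We use instead a divisibility
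argument for Laurent polynomials.
\end{itemize}
Several ingredients come from elsewhere. The Koszul complexes are those of
\cite{SVdBNCR,HLS}, and Proposition~\ref{prop:kernel} is the $K$-theoretic
shadow of a semi-orthogonal decomposition in \cite[\S5]{SVdBschober}. Our
direct proof of it uses a nearest point, in the spirit of \cite{Kempf}.
Lemma~\ref{lem:sing} is a version of a result of Kite \cite{Kite}, and
Proposition~\ref{prop:MB} and its proof are due to Beukers \cite{Beukers}.
Inserting a $K$-theory class into a Mellin--Barnes integrand, where a Koszul
class cancels poles, is familiar from hemisphere partition functions
\cite{HR,AL}; see also \cite{BH}. For equations in one variable, Golyshev and
Mellit \cite{GM} obtain the monodromy from a Paley--Wiener property of a
product of Gamma functions, and Lemma~\ref{lem:vanish} is of the same kind. As
far as we know, the width argument in \S\ref{sec:IC} is new.

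\subsection{Outline of proof}
After decategorification the schober becomes a diagram of spaces of Laurent
polynomials with exponents in translates of a zonotope~$\Delta$. There are
three steps.

\begin{step}
We show that the kernels of the maps in this diagram are spanned by Koszul
classes, which are explicit products of binomials
(Proposition~\ref{prop:kernel}).
\end{step}

\begin{step}
An element of a subobject supported on the discriminant is then divisible by so
many binomials that its Newton polytope is at least twice as wide as $\Delta$
in some direction. So it is zero, and we deduce that $S^c(h)$ is an
intermediate extension (Proposition~\ref{prop:IC}).
\end{step}

\begin{step}
The Mellin--Barnes integral of a Koszul class vanishes on an imaginary
half-space. By Step 1, integration therefore defines a morphism of local
systems (Proposition~\ref{prop:wall}). It is injective with irreducible target,
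so it is an isomorphism.
\end{step}

\section{Notation and conventions}
Our signs and normalizations agree with those of \cite{SVdBGKZ}.

\subsection{Setting}\label{sec:setting}
We write $X(-)$ for characters and $Y(-)$ for cocharacters, and put $n=\dim T$,
$V=X(T)_\RR$, $V^*=Y(T)_\RR$. Let $b_j\in X(T)$ and $a_j\in Y(H)$ be the images
of the standard basis vectors $e_j$ under the surjections
\[
B:X(\TT)=\ZZ^d\to X(T),\qquad A:Y(\TT)=\ZZ^d\to Y(H).
\]
Thus the $b_j$ are the weights of $W$, $\ker B=X(H)$ and $\ker A=Y(T)$. For a
set of indices $I$ put $b_I=\sum_{j\in I}b_j$. A parameter
$\alpha\in Y(H)_\CC$ is \emph{non-resonant} if $\alpha\notin Y(H)+\CC F$ for
every facet $F$ of the cone $\sum_j\RR_{\ge0}a_j$, where $\CC F$ is the complex
span of~$F$.

Fix a splitting $\TT=T\times H$ and let $\iota:X(T)\to X(\TT)$ be the resulting
section of~$B$. For $s\in V^*_\CC$ write the coordinates of
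$(s,\alpha)\in Y(\TT)_\CC=\CC^d$ as
\[
w_j(s)=\beta_j+\la b_j,s\ra .
\]
Then $s\mapsto(w_j(s))_j$ parametrizes the solutions of $\sum_jw_ja_j=\alpha$.

\subsection{Quasi-symmetry}\label{sec:qs}
For a line $\ell\subset V$ spanned by a weight, $j\in\ell$ will mean
$0\neq b_j\in\ell$. In that case write $b_j=n_jg_\ell$, where $g_\ell$ is a
generator of $X(T)\cap\ell$ whose sign may be chosen as convenient.
Quasi-symmetry says that $\sum_{j\in\ell}n_j=0$ for all $\ell$. Put $n_j=1$ if
$b_j=0$, and
\[
\zeta=\frac1{2\pi i}\sum_j(\log|n_j|)\,b_j,\qquad\text{so that}\qquad
e^{2\pi i\la\zeta,s\ra}=\prod_j|n_j|^{\la b_j,s\ra}.
\]
We identify $V_\CC/X(T)$ with $T^*$ by $x\mapsto e^{2\pi ix}$, and we let
$\bar\tau$ be multiplication by $e^{-2\pi i\zeta}$. We will use the covering
\[
\varpi:V_\CC\to T^*,\qquad x\mapsto z=e^{2\pi i(x+\zeta)},
\]
on which we have the functions $z^s=e^{2\pi i\la x+\zeta,s\ra}$ for
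$s\in V^*_\CC$.

\subsection{The zonotope}\label{sec:zonotope}
Let
$\Delta=\sum_j[-\frac12,0]\,b_j=\sum_j[-\frac14,\frac14]\,b_j$. For
$\lambda\in V^*$ let $\Delta_\lambda$ be the closed face of $\Delta$ on which
$\lambda$ is maximal, and put $J_\lambda=\{j\mid\la b_j,\lambda\ra>0\}$. We
allow $\lambda=0$. Since $b_{J_{-\lambda}}=-b_{J_\lambda}$, we have
\begin{equation}\label{eq:face}
\Delta_\lambda=\tfrac12b_{J_\lambda}
+\sum_{\la b_j,\lambda\ra=0}[-\tfrac14,\tfrac14]\,b_j,
\qquad
\max_\Delta\lambda=\tfrac14\sum_j|\la b_j,\lambda\ra| .
\end{equation}
Moreover
\begin{equation}\label{eq:shift}
\Delta_\lambda-b_I\subset\Delta\qquad\text{for all }I\subset J_\lambda .
\end{equation}
Indeed, let $\ell$ be a line on which $\lambda$ is nonzero and let $b$ be the
sum of the $b_j$ with $j\in\ell$, $j\in J_\lambda$. Then $\ell$ contributes the
segment $[-\frac12,\frac12]\,b$ to $\Delta$, and a point of this segment to
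$\frac12b_{J_\lambda}-b_I$.

\subsection{The hyperplane arrangement}\label{sec:arr}
Let $\cH$ consist of the $X(T)$-translates of the affine spans of the facets of
$\Delta$, and let $U\subset V_\CC$ be the complement of the complexified
arrangement. The arrangement cuts $V$ into relatively open \emph{cells},
ordered by $C\le C'$ if $C\subset\overline{C'}$. The open cells are
\emph{chambers}. For a cell $C$ and $x\in C$ put
\[
\cL_C=\{\chi\in X(T)\mid x-\chi\in\Delta\}.
\]
Each polytope $\chi+\Delta$ is a union of closures of chambers. Hence $\cL_C$
does not depend on $x$, and
\begin{equation}\label{eq:union}
\cL_C=\bigcup_{C'\ge C,\ C'\text{ a chamber}}\cL_{C'} .
\end{equation}
For $\rho\in V$ we denote by $C[\rho]\ge C$ the cell containing
$x+\varepsilon\rho$ for small $\varepsilon>0$.

\section{The GKZ hypergeometric system}\label{sec:gkz}
\subsection{Reminder}
Let $v_1,\dots,v_d$ be the coordinates on $\TT^*\subset\CC^d$. For
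$\mu\in X(\TT)$ put $\theta_\mu=\sum_j\mu_jv_j\partial_j$. For $l\in Y(T)$ put
$l_j=\la b_j,l\ra$ and $l_j^\pm=\max(\pm l_j,0)$, and note that
$\sum_jl_j^+=\sum_jl_j^-$. The GKZ system $\cP(\alpha)$ is the quotient of
$\cD_{\CC^d}$ by the left ideal generated by
\[
\prod_j\partial_j^{l_j^+}-\prod_j\partial_j^{l_j^-}\quad(l\in Y(T)),
\qquad\quad
\theta_m-\la m,\alpha\ra\quad(m\in X(H)).
\]

\begin{theorem}\label{thm:gkz}
\leavevmode
\begin{enumerate}
\item $\cP(\alpha)$ is holonomic \cite[Theorem 3.9]{Adolphson} and regular
\cite{Hotta}.
\item If $\alpha$ is non-resonant then $\cP(\alpha)$ is a simple $\cD$-module
\cite{GKZ,Saito11}.
\item If $\alpha$ is non-resonant and $\alpha'\in\alpha+Y(H)$ then
$\cP(\alpha')\cong\cP(\alpha)$ \cite[Corollary 2.6]{Saito01}.
\end{enumerate}
\end{theorem}

Repetitions among the $a_j$ are harmless here. After a linear change of
coordinates they only replace $\cP(\alpha)$ by its exterior product with the
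structure sheaf of an affine space.

\subsection{Descent to $T^*$}\label{sec:descent}
By definition $\bar\cP(\alpha)$ is the pullback of $\cP(\alpha)$ to
$T^*\times\{1\}\subset T^*\times H^*=\TT^*$, and $\bar P(\alpha)$ is its
solution complex, shifted by $[n]$.

Let $\vartheta_j$ be the operator on $T^*$ with $\vartheta_jz^s=w_j(s)z^s$.
Modulo the operators $\theta_m-\la m,\alpha\ra$ we have
$v_j\partial_j\equiv\theta_{\iota b_j}+\beta_j=\vartheta_j$. Put
$[w]_k=w(w-1)\cdots(w-k+1)$. After left multiplication by
$\prod_jv_j^{l_j^+}$ the remaining generators of the ideal become
\[
\Box_l=\prod_j[\vartheta_j]_{l_j^+}-z^l\prod_j[\vartheta_j]_{l_j^-}.
\]
So $\cP(\alpha)|_{\TT^*}$ is the exterior product of
$\cD_{T^*}/\sum_l\cD_{T^*}\Box_l$ with a rank one connection on $H^*$, and the
first factor is $\bar\cP(\alpha)$. By Theorem~\ref{thm:gkz} and the
Riemann--Hilbert correspondence \cite[Chapter 7]{HTT} we obtain:
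\begin{equation}\label{eq:simple}
\parbox{0.8\textwidth}{for non-resonant $\alpha$ the perverse sheaf
$\bar P(\alpha)$ is simple or zero, and up to isomorphism it depends only on
$\alpha+Y(H)$.}
\end{equation}

\subsection{The singular locus}
\begin{lemma}\label{lem:sing}
Over $\varpi(U)$ the characteristic variety of $\bar\cP(\alpha)$ lies in the
zero section. Hence $\bar P(\alpha)|_{\varpi(U)}=\mathbb S[n]$, where
$\mathbb S$ is the local system of holomorphic functions killed by all
$\Box_l$.
\end{lemma}

\begin{proof}
Let $(\varpi(x),\xi)$ be characteristic, with $0\ne\xi\in V^*_\CC$. The weights
killed by $\xi$ lie in some hyperplane spanned by weights. Let $l\in Y(T)$ be a
primitive normal vector to it, and put $k=\sum_jl_j^-$. Then
$\la b_j,\xi\ra\neq0$ whenever $l_j\ne0$. Choose the $g_\ell$ so that
$\la g_\ell,l\ra\ge0$. The principal symbol of $\Box_l$ vanishes at our point
and $\sum_{j\in\ell}l_j=0$ for each $\ell$, so
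\[
z^l=\prod_{l_j\neq0}\la b_j,\xi\ra^{l_j}=\prod_jn_j^{l_j}
=(-1)^ke^{2\pi i\la\zeta,l\ra}.
\]
Thus $\la x,l\ra\in k/2+\ZZ$. By \eqref{eq:face}, $\Delta_l$ is a facet on
which $l$ equals $k/2$. As $l$ is primitive, $x\notin U$.
\end{proof}

\section{Decategorification of the GIT schober}\label{sec:schober}
\subsection{Reminder on Kapranov--Schechtman data}
Consider diagrams $E$ of finite dimensional vector spaces $E_C$, indexed by the
cells, with maps $\gamma_{CC'}:E_C\to E_{C'}$ and
$\delta_{C'C}:E_{C'}\to E_C$ for $C\le C'$, both compatible with composition.
We call $E$ a \emph{KS-diagram} if $\gamma_{CC'}\delta_{C'C}=\mathrm{id}$ and
the maps $\phi_{C_1C_2}=\gamma_{CC_2}\delta_{C_1C}$ (for $C\le C_1,C_2$)
satisfy two conditions. First, $\phi_{C_1C_2}$ is invertible if $C_1,C_2$ have
the same affine span and share a facet. Second,
$\phi_{C_1C_3}=\phi_{C_2C_3}\phi_{C_1C_2}$ if the three cells have a common
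lower bound and some segment from $C_1$ to $C_3$ meets $C_2$.

For a chamber $C$ the tube $C+iV$ is a contractible open subset of $U$. Let
$C_1,C_2$ be chambers with a common wall $C_0$. A \emph{positive crossing} from
$C_1$ to $C_2$ is a path from $C_1+iV$ to $C_2+iV$ which lies in these tubes
except for one point $x_0+i\rho$, where $x_0\in C_0$ and $C_0[\rho]=C_2$. By
general position, a path in $U$ between two tubes is homotopic to a composite
of positive crossings, their inverses and paths inside tubes.

\begin{theorem}[{\cite[Theorem 9.10, Proposition 9.11]{KS}}]\label{thm:KS}
There is an equivalence $E\mapsto\tilde E$ from KS-diagrams to perverse sheaves
on $V_\CC$ which are smooth along the strata of $\cH_\CC$. The local system
$\tilde E|_U[-n]$ has fibre $E_C$ on the tube over a chamber $C$, and its
transport along a positive crossing from $C_1$ to $C_2$ is $\phi_{C_1C_2}$.
\end{theorem}

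The last sentence fixes the orientation convention, which is the one used in
\cite[\S\S6.1, 7.1]{SVdBGKZ}. Recall also that smoothness along the strata
passes to perverse subquotients.

\subsection{Reminder on the schober}
For $\mu\in X(\TT)$ let $P_\mu=\mu\otimes\cO_W$. Let $\cS_C$ be the thick
subcategory of $D^b(\operatorname{coh}(W/\TT))$ generated by the $P_{-\mu}$
with $B\mu\in\cL_C$. For $C\le C'$ let $\delta_{C'C}$ be the inclusion
$\cS_{C'}\subset\cS_C$ and let $\gamma_{CC'}$ be its right adjoint. An element
$\mu\in X(\TT)$ acts by $P_{-\mu}\otimes-:\cS_C\to\cS_{C+B\mu}$. This is the
schober of \cite[Proposition 5.1]{SVdBschober} in the $\TT$-equivariant form of
\cite[\S11]{SVdBGKZ}.

The subgroup $X(H)$ acts on each $\cS_C$. For $h\in H$ the spaces
\[
E_C=K^0(\cS_C)\otimes_{\ZZ[X(H)],h}\CC
\]
form a KS-diagram $E$, which is $X(T)$-equivariant via $\iota$. By definition
$S^c(h)$ is the descent of $\tilde E$ along $x\mapsto e^{2\pi ix}$.
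Equivalently, \emph{$\bar\tau^*S^c(h)$ is the descent of $\tilde E$ along
$\varpi$}. From now on $h=e^{-2\pi i\alpha}$.

\subsection{Laurent polynomials}\label{sec:laurent}
Let $R=\CC[X(T)]$. We regard the monomial $t^\chi\in R$ as the function
$s\mapsto e^{-2\pi i\la\chi,s\ra}$ on $V^*_\CC$, and we put
\[
u_j=1-e^{-2\pi iw_j}=1-e^{-2\pi i\beta_j}t^{b_j},\qquad
\kappa_\lambda=\prod_{j\in J_\lambda}u_j\quad(\lambda\in V^*).
\]

\begin{lemma}\label{lem:K}
The rule $[P_{-\mu}]\mapsto e^{-2\pi i\sum_j\mu_jw_j}$ identifies $E_C$ with
the span of $(t^\chi)_{\chi\in\cL_C}$ in $R$. The maps $\delta$ become
inclusions and $\chi\in X(T)$ acts as multiplication by $t^\chi$.
\end{lemma}

\begin{proof}
The derived fibre at $0\in W$ of an object of $\cS_C$ has its weights in
$-B^{-1}(\cL_C)$, since this condition defines a thick subcategory containing
the generators. So the minimal $X(\TT)$-graded free resolution of the object,
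which is finite, involves only the generators. Hence their classes span
$K^0(\cS_C)$, and taking fibres at $0$ shows that they are independent. It
remains to note that the rule sends $[P_{-\iota\chi-m}]$ to $m(h)t^\chi$ for
$m\in X(H)$.
\end{proof}

\subsection{Koszul classes}
The following is the only computation with the schober that we need.

\begin{proposition}\label{prop:kernel}
Let $x\in C$, $\rho\in V$ and $C'=C[\rho]$. The kernel of
$\gamma_{CC'}:E_C\to E_{C'}$ is spanned by the elements
\begin{equation}\label{eq:koszul}
t^\chi\kappa_\lambda\qquad\text{with}\quad
\chi\in X(T),\quad x-\chi\in\Delta_\lambda,\quad\la\rho,\lambda\ra>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Z\subset R$ be the span of these elements. Identify $V^*$ with $V$ by a
Euclidean structure. Fix $\varepsilon>0$ so small that
$x'=x+\varepsilon\rho\in C'$ and that, for each $\chi$ in the finite set
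$\cL_C$, every closed face of $\Delta$ within distance $2\varepsilon|\rho|$ of
$x-\chi$ contains $x-\chi$.

Take $(\chi,\lambda)$ as in \eqref{eq:koszul}. Let $K$ be the restriction of
$P_{-\iota\chi}$ to the subspace of $W$ on which the coordinates indexed by
$J_\lambda$ vanish. The $j$-th coordinate function has weight $-e_j$. So the
Koszul resolution and \eqref{eq:shift} show that $K\in\cS_C$, with class
$t^\chi\kappa_\lambda$. If $\operatorname{RHom}(P_{-\mu},K)\neq0$ then
$\mu\in\iota\chi+\sum_{j\notin J_\lambda}\NN e_j$, so that
\[
\la x'-B\mu,\lambda\ra>\la x-\chi,\lambda\ra=\max_\Delta\lambda
\]
and $B\mu\notin\cL_{C'}$. By adjunction $\gamma_{CC'}K=0$. Thus
$Z\subset\ker\gamma_{CC'}$.

Since $\gamma_{CC'}$ is the identity on $E_{C'}$, it remains to show that
$t^\chi\in E_{C'}+Z$ for $\chi\in\cL_C$. We use induction on the distance
$d(\chi)$ from $x'-\chi$ to $\Delta$. If $d(\chi)=0$ then $\chi\in\cL_{C'}$.
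Otherwise write $x'-\chi=p+\lambda$, where $p$ is the nearest point of
$\Delta$. Recall that a point $q\in\Delta$ is the nearest one to $q+\lambda$ if
and only if $q\in\Delta_\lambda$. Hence $p\in\Delta_\lambda$. We have
$|\lambda|\le\varepsilon|\rho|$, so $|p-(x-\chi)|\le2\varepsilon|\rho|$, and
therefore $x-\chi\in\Delta_\lambda$ as well. It follows that
$\varepsilon\la\rho,\lambda\ra=|\lambda|^2>0$, whence
$t^\chi\kappa_\lambda\in Z$.

The terms of $t^\chi\kappa_\lambda$ other than $t^\chi$ are multiples of
$t^{\chi+b_I}$ with $\emptyset\ne I\subset J_\lambda$. By \eqref{eq:shift} we
have $\chi+b_I\in\cL_C$ and $p-b_I\in\Delta\setminus\Delta_\lambda$. So $p-b_I$
is not the point of $\Delta$ nearest to $p-b_I+\lambda=x'-\chi-b_I$. This gives
$d(\chi+b_I)<|\lambda|=d(\chi)$ and completes the induction.
\end{proof}

\subsection{The intermediate extension property}\label{sec:IC}
\begin{proposition}\label{prop:IC}
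If $\alpha$ is non-resonant then $E$ has no nonzero subobject or quotient which
vanishes on all chambers. Consequently $\bar\tau^*S^c(h)$ is the intermediate
extension of its restriction to $\varpi(U)$.
\end{proposition}

\begin{proof}
For quotients we argue as in \cite[\S13.1]{SVdBGKZ}: by \eqref{eq:union}, each
$E_C$ is the sum of the images under $\delta$ of spaces attached to chambers.

Suppose that $0\ne E'\subset E$ vanishes on all chambers. Choose a cell $C$ of
maximal dimension with $E'_C\neq0$, and $0\ne f\in E'_C$. Then
$\gamma_{CC'}f=0$ for all $C'>C$. Since $C$ is not a chamber, some
$0\neq\nu\in V^*$ is constant on $C$.

For an open ray $r=\RR_{>0}\rho$ put $u(r)=\prod_{b_j\in r}u_j$. This divides
$\kappa_\lambda$ whenever $\la\rho,\lambda\ra>0$. If $\la\rho,\nu\ra\neq0$ then
$C[\rho]>C$, so $u(r)$ divides $f$ by Proposition~\ref{prop:kernel}. The $u(r)$
are pairwise coprime by Lemma~\ref{lem:coprime} below. Hence
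\[
\prod_{\la b_j,\nu\ra\neq0}u_j\quad\text{divides}\quad f .
\]
Define the \emph{width} of a nonzero Laurent polynomial as the difference
between the largest and the smallest value of $\nu$ on its exponents. Widths
add under multiplication, so $f$ has width at least
$\sum_j|\la b_j,\nu\ra|>0$. But the exponents of $f$ lie in a translate of
$\Delta$, so by \eqref{eq:face} its width is at most
$\frac12\sum_j|\la b_j,\nu\ra|$. This is a contradiction.

By Theorem~\ref{thm:KS}, $\bar\tau^*S^c(h)$ therefore has no nonzero subobject
or quotient supported outside $\varpi(U)$. This property characterizes
intermediate extensions \cite[Corollaire 1.4.25]{BBD}.
\end{proof}

The proof relied on the following consequence of non-resonance.

\begin{lemma}\label{lem:coprime}
Let $\alpha$ be non-resonant. If $b_j,b_k\neq0$ span different rays then $u_j$
and $u_k$ are coprime in the factorial ring $R$.
\end{lemma}

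\begin{proof}
For $j\in\ell$ the irreducible factors of $u_j$ have the form $t^{g_\ell}-c$
with $c\neq0$. So a common factor forces $b_j$ and $b_k$ to lie on opposite
rays. It also yields a common zero $s$, at which $w_j(s),w_k(s)\in\ZZ$. The
element $|n_k|e_j+|n_j|e_k$ of $\ker B=X(H)$ is a linear form on $Y(H)$ which
is positive on $a_j,a_k$ and zero on the other $a_p$. Hence those other $a_p$
lie in a facet $F$ of the cone $\sum_p\RR_{\geq0}a_p$. Then
$\alpha=\sum_pw_p(s)a_p\in Y(H)+\CC F$, contrary to the hypothesis.
\end{proof}

\begin{example}
The weights $(1,1,-1,-1)$ correspond to the equation of Gauss. Here
$\Delta=[-1,1]$ and $E_{\{0\}}$ has basis $t^{-1},1,t$. The kernels of the maps
to the two adjacent chambers are spanned by $t^{-1}u_1u_2$ and $tu_3u_4$. For
non-resonant $\alpha$ a nonzero element of both would be a multiple of
$u_1u_2u_3u_4$, which has width $4>2$.
\end{example}

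\section{Solutions of the GKZ system and their monodromy}\label{sec:MB}
In this section we assume that there is a $\sigma\in V^*$ such that
\begin{equation}\label{eq:sigma}
\Re w_j(\sigma)<0\qquad\text{for all }j .
\end{equation}
Put
\[
G(s)=e^{2\pi i\la\zeta,s\ra}\prod_j\Gamma(-w_j(s)),\qquad
\Omega_\lambda=\sigma+\RR_{\ge0}\lambda+iV^*\quad(\lambda\in V^*).
\]
We write $\lesssim$ for an inequality which holds up to a factor $c(1+|s|)^N$,
with $c$ and $N$ independent of $s$.

\subsection{Mellin--Barnes solutions}
For $f\in R$ consider the integral
\[
M_f(x)=\int_{\Omega_0}e^{2\pi i\la x,s\ra}f(s)G(s)\,ds
=\int_{\Omega_0}z^sf(s)\prod_j\Gamma(-w_j(s))\,ds .
\]
By Stirling's formula, $|\Gamma(w)|e^{\pi|\Im w|/2}$ has polynomial growth when
$\Re w$ stays in a compact subset of $\RR_{>0}$. In view of \eqref{eq:face}
this gives, on $\Omega_0$ and locally uniformly in $x\in V_\CC$,
\begin{equation}\label{eq:bound}
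|e^{2\pi i\la x,s\ra}t^\chi G(s)|\lesssim
\exp\Bigl(2\pi\min_{y\in\Delta}\la y-(\Re x-\chi),\Im s\ra\Bigr).
\end{equation}
So the left side has polynomial growth if $\Re x-\chi\in\Delta$, and it decays
exponentially if $\Re x-\chi$ is in the interior of $\Delta$.

\begin{proposition}\label{prop:MB}
Let $C$ be a chamber. Then $f\mapsto M_f$ is an injective linear map from $E_C$
to the sections of $\varpi^*\mathbb S$ over $C+iV$. Moreover
$M_{t^\chi f}(x)=M_f(x-\chi)$ for $\chi\in X(T)$.
\end{proposition}

\begin{proof}
By \eqref{eq:bound}, $M_f$ is holomorphic on $C+iV$ and may be differentiated
under the integral sign. Let $l\in Y(T)$. We have
$[w]_k\Gamma(-w)=(-1)^k\Gamma(k-w)$, $f(s+l)=f(s)$ and
$l_j^--w_j(s)=l_j^+-w_j(s+l)$. Therefore
\[
\Box_lM_f=\pm\Bigl(\int_{\Omega_0}-\int_{\Omega_0+l}\Bigr)
z^sf(s)\prod_j\Gamma(l_j^+-w_j(s))\,ds .
\]
The arguments of the Gamma functions have positive real part on both contours,
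hence between them, and the integrand decays exponentially there as before. So
$\Box_lM_f=0$ by Cauchy's theorem.

For $x\in C$ the function $\eta\mapsto e^{2\pi\la\eta,\sigma\ra}M_f(x+i\eta)$
on $V$ is the Fourier transform of $e^{2\pi i\la x,s\ra}fG|_{\Omega_0}$. As $G$
has no zeros, $M_f=0$ implies $f=0$. The last claim is immediate.
\end{proof}

\subsection{Boundary values}
Let $C$ now be any cell, $x\in C$ and $f\in E_C$. The integral $M_f$ may
diverge on $x+iV$, but it still defines a distribution there. Namely, for
$\varphi\in C_c^\infty(V)$ put
\[
\hat\varphi(s)=\int_Ve^{-2\pi\la\eta,s\ra}\varphi(\eta)\,d\eta,\qquad
M_{f,x}(\varphi)=\int_{\Omega_0}e^{2\pi i\la x,s\ra}f(s)G(s)\hat\varphi(s)\,ds .
\]
The entire function $\hat\varphi$ decreases rapidly on $\Omega_0$. By
\eqref{eq:bound} and dominated convergence, $M_{f,x}(\varphi)$ is defined and
continuous in $x$ on all of $\overline C$. If $C$ is a chamber and $x\in C$
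then Fubini's theorem gives
\begin{equation}\label{eq:fubini}
M_{f,x}(\varphi)=\int_VM_f(x+i\eta)\varphi(\eta)\,d\eta .
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $f=t^\chi\kappa_\lambda$ with $x-\chi\in\Delta_\lambda$. If $\varphi$ is
supported in $\{\eta\mid\la\eta,\lambda\ra>0\}$ then $M_{f,x}(\varphi)=0$.
\end{lemma}

\begin{proof}
The function $e^{-2\pi\la\eta,s\ra}$ is bounded for $\eta$ in the support of
$\varphi$ and $s\in\Omega_\lambda$. Integration by parts then shows that
$\hat\varphi$ decreases rapidly on the whole of $\Omega_\lambda$. By
Lemma~\ref{lem:stirling} below, $e^{2\pi i\la x-\chi,s\ra}\kappa_\lambda G$ has
no poles on $\Omega_\lambda$ and has polynomial growth there. So by Cauchy's
theorem we may replace the contour $\Omega_0$ by $\Omega_0+k\lambda$ for any
$k>0$, and the integral tends to $0$ as $k\to\infty$.
\end{proof}

\subsection{Monodromy}
\begin{proposition}\label{prop:wall}
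Let $C_1,C_2$ be chambers with a common wall $C_0$, let $f\in E_{C_1}$ and put
$g=\phi_{C_1C_2}(f)$. The analytic continuation of $M_f$ along a positive
crossing from $C_1$ to $C_2$ is $M_g$.
\end{proposition}

\begin{proof}
Let $x_0+i\rho\in U$ be the point at which the path passes over $C_0$. By
Lemma~\ref{lem:sing}, $M_f$ and $M_g$ extend from their respective sides to
holomorphic functions $F_1$ and $F_2$ on a small ball around this point. Let
$\varphi$ be supported near $\rho$. Letting $x$ tend to $x_0$ in
\eqref{eq:fubini}, from within $C_1$ for $f$ and from within $C_2$ for $g$, we
find
\[
\int_V(F_1-F_2)(x_0+i\eta)\,\varphi(\eta)\,d\eta=M_{f-g,x_0}(\varphi).
\]
Now $g=\gamma_{C_0C_2}(f)$, so $f-g\in\ker\gamma_{C_0C_2}$. By
Proposition~\ref{prop:kernel}, $f-g$ is a finite linear combination of elements
$t^\chi\kappa_\lambda$ with $x_0-\chi\in\Delta_\lambda$ and
$\la\rho,\lambda\ra>0$. By Lemma~\ref{lem:vanish} the right side vanishes once
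the support of $\varphi$ is close enough to $\rho$. So the holomorphic function
$F_1-F_2$ vanishes on a nonempty open subset of $x_0+iV$, and hence
identically.
\end{proof}

\subsection{A supporting lemma}
It remains to prove the estimate used in Lemma~\ref{lem:vanish}. It explains
the role of quasi-symmetry and of the shift $\zeta$.

\begin{lemma}\label{lem:stirling}
The function $\kappa_\lambda G$ is holomorphic near $\Omega_\lambda$, and on
$\Omega_\lambda$ we have
\[
|\kappa_\lambda(s)G(s)|\lesssim
\exp\Bigl(2\pi\min_{y\in\Delta_\lambda}\la y,\Im s\ra\Bigr).
\]
\end{lemma}

\begin{proof}
The reflection formula gives
$u_j\Gamma(-w_j)=-2\pi i\,e^{-\pi iw_j}/\Gamma(1+w_j)$. Put $J=J_\lambda$,
$s'=s-\sigma$ and $c_j=-w_j(\sigma)$. Let $\omega_j=\la b_j,s'\ra$ for $j\in J$
and $\omega_j=-\la b_j,s'\ra$ for $j\notin J$. Up to a constant factor,
$\kappa_\lambda G$ equals
\[
e^{-\pi i\la b_J,s\ra}\prod_j|n_j|^{\la b_j,s'\ra}\cdot
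\frac{\prod_{j\notin J}\Gamma(c_j+\omega_j)}
{\prod_{j\in J}\Gamma(1-c_j+\omega_j)} .
\]
Since $\Re c_j>0$ and $\Re\omega_j\ge0$ on $\Omega_\lambda$, there are no
poles. Stirling's formula in the closed right half-plane gives
\[
|\Gamma(c_j+\omega_j)|\lesssim|(\omega_j/e)^{\omega_j}|,\qquad
|1/\Gamma(1-c_j+\omega_j)|\lesssim|(\omega_j/e)^{-\omega_j}|,
\]
with principal branches and $0^0=1$.

Consider a line $\ell$ on which $\lambda$ is nonzero. Choose $g_\ell$ with
$\la g_\ell,\lambda\ra>0$ and put $\omega=\la g_\ell,s'\ra$. For $j\in\ell$ we
have $\omega_j=|n_j|\omega$, and $j\in J$ if and only if $n_j>0$. So the powers
of $|n_j|$ and the Stirling bounds for $j\in\ell$ multiply to the modulus of
\[
\prod_{j\in\ell}|n_j|^{n_j\omega}\,(|n_j|\omega/e)^{-n_j\omega}
=(\omega/e)^{-\omega\sum_{j\in\ell}n_j}=1 .
\]
If $\la b_j,\lambda\ra=0$ then $\omega_j$ is purely imaginary. The power of
$|n_j|$ then has modulus one, and
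$|(\omega_j/e)^{\omega_j}|=e^{-\pi|\omega_j|/2}$. Altogether
\[
|\kappa_\lambda(s)G(s)|\lesssim\exp\Bigl(\pi\la b_J,\Im s\ra
-\frac\pi2\sum_{\la b_j,\lambda\ra=0}|\la b_j,\Im s\ra|\Bigr),
\]
which is the assertion by \eqref{eq:face}.
\end{proof}

\section{The decategorified schober and the GKZ system}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $\alpha$ by $\alpha-k\sum_ja_j$ for a large integer $k$. This preserves
non-resonance and $h=e^{-2\pi i\alpha}$, and by \eqref{eq:simple} it preserves
$\bar P(\alpha)$. Now $\alpha$ is a combination of the $a_j$ whose coefficients
have negative real part. By \S\ref{sec:setting} these coefficients are the
$w_j(s)$ for some $s$, and \eqref{eq:sigma} holds with $\sigma=\Re s$.

Let $\jmath:\varpi(U)\to T^*$ be the inclusion and write
$\jmath^*\bar\tau^*S^c(h)=\mathbb L[n]$. The local system $\mathbb L$ is
nonzero, because $1\in E_C$ for a chamber $C\subset\Delta$. By
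Theorem~\ref{thm:KS} and Propositions~\ref{prop:MB} and~\ref{prop:wall}, the
maps $f\mapsto M_f$ form an injective $X(T)$-equivariant morphism
$\varpi^*\mathbb L\to\varpi^*\mathbb S$ on $U$. It descends to an embedding
$\mathbb L\hookrightarrow\mathbb S$.

In particular $\mathbb S\ne0$. By \eqref{eq:simple}, $\bar P(\alpha)$ is a
simple perverse sheaf, and it restricts to $\mathbb S[n]$. Hence $\mathbb S$ is
irreducible and $\bar P(\alpha)\cong\jmath_{!*}\mathbb S[n]$
\cite[\S4.3]{BBD}. So the embedding is an isomorphism, and
Proposition~\ref{prop:IC} gives
\[
\bar\tau^*S^c(h)\cong\jmath_{!*}\mathbb L[n]\cong\jmath_{!*}\mathbb S[n]
\cong\bar P(\alpha).\qedhere
\]
\end{proof}

\begin{remark}
Let $\alpha$ be non-resonant and satisfy \eqref{eq:sigma}. The proof shows that
for a chamber $C$ the $M_{t^\chi}$ with $\chi\in\cL_C$ form a basis of
solutions. So the fact that the rank is $|\cL_C|$ comes out as a consequence.
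The monodromy formula of \cite[Theorem 6.4]{SVdBGKZ} is the relation
$\gamma_{C_0C_2}(t^\chi\kappa_\lambda)=0$, expanded and solved for the image of
$t^\chi$, where $\chi\in\cL_{C_1}\setminus\cL_{C_2}$ and $\lambda$ is the
normal to the wall $C_0$ pointing into $C_2$.
\end{remark}

\section*{List of Notations}
\begin{center}
\begin{tabular}{@{}lll@{}}
$a_j$, $b_j$, $b_I$, $w_j$ & toric data and coordinates on $A^{-1}(\alpha)$
 & \S\ref{sec:setting}\\
$n_j$, $\zeta$, $\bar\tau$, $\varpi$ & the translation and the covering of $T^*$
 & \S\ref{sec:qs}\\
$\Delta$, $\Delta_\lambda$, $J_\lambda$ & the zonotope, its faces, the $\lambda$-positive indices
 & \S\ref{sec:zonotope}\\
$U$, $\cL_C$, $C[\rho]$ & the open stratum, windows, adjacent cells
 & \S\ref{sec:arr}\\
$\Box_l$, $\bar P(\alpha)$, $\mathbb S$ & the GKZ system on $T^*$ and its solutions
 & \S\ref{sec:gkz}\\
$E_C$, $u_j$, $\kappa_\lambda$ & Grothendieck groups and Koszul classes
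 & \S\ref{sec:schober}\\
$G$, $\Omega_\lambda$, $M_f$, $M_{f,x}$ & Mellin--Barnes data
 & \S\ref{sec:MB}
\end{tabular}
\end{center}

\end{document}
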